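\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\Dhat{{\hat\Delta}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Op{\operatorname{Op}}
\newcommand\HS{\operatorname{HS}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\N{{\mathcal N}}
\newcommand\CL{{\mathcal L}}
\newcommand\CR{{\mathcal R}}
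\newcommand\CU{{\mathcal U}}
\newcommand\CV{{\mathcal V}}
\newcommand\NN{{\mathfrak N}}
\newcommand\kk{\mathbf{k}}
\newcommand\vf{\varphi}

\begin{document}


\title{Quantization of locally compact groups associated with arbitrary Galois objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Galois object of a locally compact group $G$ is defined by a dual unitary $2$-cocycle. In particular, a unitary equivariant quantization map exists whenever a twisted group von Neumann algebra of a second countable group is a type I factor. This answers a question of Bieliavsky, Gayral, Neshveyev and Tuset.

For extensions $0\to V\to G\to Q\to1$ with $V$ abelian, we replace essential bijectivity of a $1$-cocycle $Q\to\hat V$ by a necessary and sufficient condition. We also extend the explicit formula for the dual cocycle, and the description of the deformed quantum group as a cocycle bicrossed product, from graphs of $1$-cocycles to all closed subgroups of $Q\ltimes\hat V$ that are matched with $Q$.

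The main technical step is to show that the modular operator of a Galois object is trivial on the finite part of the commutant of $G$.
\end{abstract}

\maketitle

\section*{Introduction}

A dual unitary $2$-cocycle on a locally compact group $G$ is a unitary $\Omega\in W^*(G)\bar\otimes W^*(G)$ such that
$$
(\Omega\otimes1)(\Dhat\otimes\iota)(\Omega)=(1\otimes\Omega)(\iota\otimes\Dhat)(\Omega).
$$
By a theorem of De Commer~\cite{DC}, $\hat G_\Omega:=(W^*(G),\Omega\Dhat(\cdot)\Omega^*)$ is then a locally compact quantum group. Building on~\cite{BGNT3,GM} and on the finite group constructions of~\cite{EG,BDG}, Bieliavsky, Gayral, Neshveyev and Tuset~\cite{BGNT4} obtained such a cocycle for every extension $0\to V\to G\to Q\to1$, with $V$ abelian, that admits a compatible essentially bijective $1$-cocycle $\eta\colon Q\to\hat V$. They also identified $\hat G_\Omega$ with a cocycle bicrossed product.

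Their construction has two steps. The first is to find a projective representation $\pi$ such that $(B(H_\pi),\Ad\pi)$ is a $G$-Galois object. By~\cite{BGNT3} this amounts to finding a $2$-cocycle $\omega$ on $G$ for which $W^*(G;\omega)$ is a type I factor. The second is to find a \emph{quantization map}, a unitary $L^2(G)\to\HS(H_\pi)$ intertwining the regular representation with $\Ad\pi$. It was asked in~\cite[Section~2.2]{BGNT3} whether the second step is always possible. This is so when $\omega$ is trivial~\cite[Theorem~2.13]{BGNT3}. Quantization maps of Kohn--Nirenberg type are constructed in~\cite{BGNT3,GM,BGNT4} for abelian extensions, in~\cite{BGNT5} for the affine groups and their relatives, and in~\cite{BGNT6} for finite groups with two complementary isotropic subgroups.

The question makes sense for Galois objects of any type. One asks whether they are all \emph{cleft}, that is, defined by dual cocycles. For compact groups the answer is positive by work of Landstad~\cite{La} and Wassermann~\cite{Wa}, which rests on the theorem of H{\o}egh-Krohn, Landstad and St{\o}rmer~\cite{HLS}. For compact quantum groups it is negative, as was shown by Bichon, De Rijdt and Vaes~\cite{BDV}.

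Our main result, Theorem~\ref{thm:cleft}, is that \emph{every Galois object of every locally compact group is cleft}. Nothing is assumed about the structure of the group, its countability properties or the type of the algebra. In particular, the above question has a positive answer.

Let us explain how the proof relates to the compact case. We have to show that the representation of $G$ on the $L^2$-space of the Galois object is the regular one, so we have to compare two projections in a von Neumann algebra. One inequality comes from a trace formula, which is a noncompact form of the multiplicity estimate of~\cite{HLS} and of the quantum multiplicity of~\cite{BDV}. The opposite inequality requires the modular operator to be trivial wherever the commutant of $G$ is finite. In~\cite{HLS} traciality is deduced from the growth of tensor powers of finite dimensional representations, a tool that is not available here. We use instead the unitary relating the Galois maps of the algebra and of its commutant, which is the analogue of Wassermann's bicharacter, together with a convexity argument.

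\smallskip

The paper is organized as follows. Section~\ref{sec:setup} fixes the notation and reduces cleftness to a statement about representations. This statement is proved in Section~\ref{sec:traces}, where we also show that the $L^2$-space of any ergodic integrable action embeds into the regular representation. Section~\ref{sec:cocycles} contains the main theorem and its consequences.

In Section~\ref{sec:ext} we return to abelian extensions. Theorem~\ref{thm:criterion} determines exactly which compatible $1$-cocycles, bijective or not, give rise to dual cocycles of type I. The proof of the main theorem does not produce a formula for $\Omega$, and one cannot expect $\hat G_\Omega$ to be a bicrossed product in general, since the group algebra of $A_5$ has a nontrivial twist that is a simple Hopf algebra~\cite{Ni}. Theorem~\ref{thm:bicrossed} gives both a formula and a bicrossed product description for every closed subgroup $\Gamma\subset Q\ltimes\hat V$ matched with $Q$ and compatible with the extension. The case treated in~\cite{BGNT4} is the one where $\Gamma$ is the graph of $\eta$.

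Two appendices contain a lemma on comparison of projections and the computations for Theorem~\ref{thm:bicrossed}.

\bigskip

\section{Setup}\label{sec:setup}

Unless stated otherwise, $G$ is an arbitrary locally compact group, with left Haar measure $dg$ and modular function $\Delta$. The regular representations are $(\lambda_gf)(h)=f(g^{-1}h)$ and $(\rho_gf)(h)=\Delta(g)^{1/2}f(hg)$. They are equivalent, and $W^*(G)=\lambda(G)''=\rho(G)'$. The coproduct $\Dhat(\lambda_g)=\lambda_g\otimes\lambda_g$ is given by $\Dhat(x)=\hat W^*(1\otimes x)\hat W$, where $(\hat Wf)(g,h)=f(hg,h)$. We write $J_G$ for the complex conjugation on $L^2(G)$.

Scalar products are linear in the first variable, $\omega_{\zeta,\zeta'}:=(\cdot\,\zeta,\zeta')$ and $\omega_\zeta:=\omega_{\zeta,\zeta}$. Traces are allowed to take the value $+\infty$ unless they are called finite.

Let $\alpha$ be a continuous action of $G$ on a von Neumann algebra $\N$. Assume that it is ergodic and integrable, so that
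$$
\vf(a)1=\int_G\alpha_g(a)\,dg\qquad(a\in\N_+)
$$
defines a normal semifinite faithful weight $\vf$. Let $\Lambda\colon\NN_\vf\to H$ be the GNS-map, and let $S=J\nabla^{1/2}$ be the closure of $\Lambda(a)\mapsto\Lambda(a^*)$. Since $\vf\circ\alpha_g=\Delta(g)^{-1}\vf$, the formula
$$
U_g\Lambda(a):=\Delta(g)^{1/2}\Lambda(\alpha_g(a))
$$
defines a unitary representation of $G$ implementing $\alpha$, the \emph{standard implementation}. It commutes with $S$, hence with $J$ and $\nabla$. The \emph{Galois map} is the isometry
$$
X\colon H\otimes H\to L^2(G)\otimes H=L^2(G;H),\qquad \big(X(\Lambda(a)\otimes\zeta)\big)(g):=\alpha_g(a)\zeta.
$$
It intertwines the actions of $\N'$ on the second factors, and
\begin{equation}\label{eq:cov}
X(U_g\otimes1)=(\rho_g\otimes1)X,\qquad X(1\otimes U_g)=(\lambda_g\otimes U_g)X.
\end{equation}
The pair $(\N,\alpha)$ is a \emph{$G$-Galois object} if $X$ is unitary.

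Given a dual unitary $2$-cocycle $\Omega$, let $W^*(\hat G;\Omega)\subset B(L^2(G))$ be the von Neumann algebra generated by the operators $(\nu\otimes\iota)(\hat W\Omega^*)$, $\nu\in W^*(G)_*$. With the action $\Ad\rho$ it is a $G$-Galois object~\cite[Section~5]{DC}.

\begin{definition}
A $G$-Galois object is \emph{cleft} if it is isomorphic to $(W^*(\hat G;\Omega),\Ad\rho)$ for a dual unitary $2$-cocycle $\Omega$.
\end{definition}

The following criterion is proved in~\cite[Proposition~2.9]{BGNT3} for type I factors. We recall the argument, which works in general.

\begin{lemma}\label{lem:cleft}
If $(\N,\alpha)$ is a $G$-Galois object and $U$ is equivalent to $\rho$, then $(\N,\alpha)$ is cleft.
\end{lemma}

\bp
Identify $H$ with $L^2(G)$ so that $U=\rho$. Then $\hat W$ also satisfies~\eqref{eq:cov}. Hence the unitary $\Omega:=X^*\hat W$ commutes with $\rho(G)\otimes\rho(G)$ and lies in $W^*(G)\bar\otimes W^*(G)$. We have
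$$
\hat W_{12}X_{13}X_{23}=X_{23}X_{12},
$$
since both sides map $\Lambda(a)\otimes\Lambda(b)\otimes\zeta$ to the function $(g,h)\mapsto\alpha_{hg}(a)\alpha_h(b)\zeta$. Substitute $X=\hat W\Omega^*$ and use $\hat W_{12}\hat W_{13}\hat W_{23}=\hat W_{23}\hat W_{12}$. This gives $(\iota\otimes\Dhat)(\Omega^*)\Omega_{23}^*=(\Dhat\otimes\iota)(\Omega^*)\Omega_{12}^*$, which is the cocycle identity. Finally, the operators
$$
(\omega_{\Lambda(a),f}\otimes\iota)(X)=\int_G\overline{f(g)}\,\alpha_g(a)\,dg\qquad(a\in\NN_\vf,\ f\in C_c(G))
$$
span a $\sigma$-weakly dense subspace of $\N$. Therefore $\N=W^*(\hat G;\Omega)$ and $\alpha=\Ad\rho$.
\ep

We use freely the comparison theory of projections~\cite[Chapter~V]{Ta}. Recall that a normal trace $\tau$ on a corner $p\CL p$ of a von Neumann algebra $\CL$ extends to the normal trace $y\mapsto\sum_i\tau(v_i^*yv_i)$ on $\CL$, where the $v_i$ are partial isometries such that $v_i^*v_i\le p$ and $\sum_iv_iv_i^*$ is the central support of $p$. The next lemma is proved in Appendix~\ref{ap:A}.

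\begin{lemma}\label{lem:comparison}
Let $p,p'$ be projections in a von Neumann algebra $\CL$. Assume that
\begin{enumerate}
\item[(a)] $\tau(p)\le\tau(p')$ for every normal trace $\tau$ on $\CL$;
\item[(b)] there is a faithful positive map $\Psi\colon p\CL p\to p'\CL p'$ that is linear over the center of $\CL$.
\end{enumerate}
Then $p\precsim p'$.
\end{lemma}

\bigskip

\section{Galois maps, traces and the regular representation}\label{sec:traces}

The goal of this section is the following result.

\begin{theorem}\label{thm:regular}
Let $\alpha$ be an ergodic integrable action of a locally compact group $G$ on a von Neumann algebra $\N$, with standard implementation $U$. Then:
\begin{enumerate}
\item[(i)] $U$ is equivalent to a subrepresentation of the regular representation;
\item[(ii)] if $(\N,\alpha)$ is a $G$-Galois object, then $U$ is equivalent to the regular representation.
\end{enumerate}
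\end{theorem}

Consider the von Neumann algebra $\CL:=(U\oplus\rho)(G)'\subset B(H\oplus L^2(G))$, and let $p_1,p_2\in\CL$ be the projections onto $H$ and $L^2(G)$. Thus
$$
M:=p_1\CL p_1=U(G)',\qquad p_2\CL p_2=W^*(G).
$$
We have to show that $p_1\precsim p_2$, and that $p_1\sim p_2$ in the Galois case. Note that $JMJ=M$ and that $\nabla$ is affiliated with $M$. The spectral projections $E_n:=1_{[1/n,n]}(\nabla)\in M$ commute with $J$ and increase to $p_1$.

Along with $X$ we use the isometry
$$
Y:=(J_G\otimes J)X(J\otimes J),\qquad \big(Y(J\Lambda(a)\otimes\zeta)\big)(g)=J\alpha_g(a)J\zeta.
$$
It also satisfies~\eqref{eq:cov}. Extending $X$ and $Y$ by zero, we view them as partial isometries in $\CL\bar\otimes B(H)$ with initial projection $p_1\otimes1$ and final projections dominated by $p_2\otimes1$.

For $Z\in\CL\bar\otimes B(H)$ put $Z_{\zeta,\zeta'}:=(\iota\otimes\omega_{\zeta,\zeta'})(Z)\in\CL$. If $(\zeta_i)_i$ is an orthonormal basis in $H$, then
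\begin{equation}\label{eq:sums}
(\iota\otimes\omega_\zeta)(Z^*Z)=\sum_i(Z_{\zeta,\zeta_i})^*Z_{\zeta,\zeta_i},\qquad
(\iota\otimes\omega_\zeta)(ZZ^*)=\sum_iZ_{\zeta_i,\zeta}(Z_{\zeta_i,\zeta})^*.
\end{equation}
The vector $X_{\zeta,\zeta'}\Lambda(a)$ is the function $g\mapsto(\alpha_g(a)\zeta,\zeta')$, whose complex conjugate is $g\mapsto(\alpha_g(a^*)\zeta',\zeta)$. Since $\Lambda(\NN_\vf\cap\NN_\vf^*)$ is a core for $S$, it follows that
\begin{equation}\label{eq:transpose}
J_GX_{\zeta,\zeta'}\xi=X_{\zeta',\zeta}S\xi\quad\text{for all}\quad\xi\in\Dom S.
\end{equation}
As $Y_{J\zeta,J\zeta'}=J_GX_{\zeta,\zeta'}J$ and $SJ=\nabla^{-1/2}$, this can also be written as
\begin{equation}\label{eq:XY}
Y_{J\zeta,J\zeta'}\xi=X_{\zeta',\zeta}\nabla^{-1/2}\xi\quad\text{for all}\quad\xi\in\Dom\nabla^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:trace}
Let $\tau$ be a normal trace on $\CL$ and $\zeta\in H$ a unit vector. Let $E\in M$ be a projection commuting with $\nabla$ such that $E\le E_n$ for some $n$. Then
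$$
\tau\big((\iota\otimes\omega_\zeta)(X(E\otimes1)X^*)\big)=\tau(\nabla E),\qquad
\tau\big((\iota\otimes\omega_\zeta)(Y(E\otimes1)Y^*)\big)=\tau(\nabla^{-1}E).
$$
\end{lemma}

\bp
By~\eqref{eq:XY} we have $X_{\zeta_i,\zeta}E=Y_{J\zeta,J\zeta_i}\nabla^{1/2}E$. Using~\eqref{eq:sums} twice and the trace property, we get
\begin{align*}
\tau\big((\iota\otimes\omega_\zeta)(X(E\otimes1)X^*)\big)&=\sum_i\tau\big((X_{\zeta_i,\zeta}E)^*X_{\zeta_i,\zeta}E\big)\\
&=\tau\big(\nabla^{1/2}E\,(\iota\otimes\omega_{J\zeta})(Y^*Y)\,\nabla^{1/2}E\big)=\tau(\nabla E).
\end{align*}
The second identity follows in the same way from $Y_{\zeta_i,\zeta}E=X_{J\zeta,J\zeta_i}\nabla^{-1/2}E$.
\ep

\bp[Proof of Theorem~\ref{thm:regular}(i)]
We apply Lemma~\ref{lem:comparison} to $p=p_1$ and $p'=p_2$. For every normal trace $\tau$, Lemma~\ref{lem:trace} gives
$$
2\tau(E_n)\le\tau(\nabla E_n)+\tau(\nabla^{-1}E_n)\le2\tau(p_2).
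$$
Hence $\tau(p_1)\le\tau(p_2)$.

Fix a unit vector $\zeta\in H$ and put $\Psi(y):=(\iota\otimes\omega_\zeta)(X(y\otimes1)X^*)$ for $y\in M$. This map is positive and linear over the center of $\CL$. Assume that $y\ge0$ and $\Psi(y)=0$. Then the positive operator $Z:=X(y\otimes1)X^*$ vanishes on $L^2(G)\otimes\zeta$. It commutes with $1\otimes\N'$ and with the operators $\lambda_g\otimes U_g$. So the nonzero closed subspace $\{\zeta'\in H\mid Z(L^2(G)\otimes\zeta')=0\}$ is invariant under $\N'$ and $U(G)$. By ergodicity $\N\cap U(G)'=\C1$, so this subspace is $H$. Hence $Z=0$ and $y=0$. Thus $\Psi$ is faithful, and $p_1\precsim p_2$.
\ep

For the rest of the section we assume that $(\N,\alpha)$ is a Galois object. Then $X$ and $Y$ are unitaries $H\otimes H\to L^2(G)\otimes H$. By~\eqref{eq:cov} the unitary $Y^*X$ commutes with $U(G)\otimes U(G)$, so
$$
\CR:=Y^*X\in M\bar\otimes M.
$$

Let $z$ be the largest finite central projection of $M$. It is the supremum of the supports $z_\tau$ of the normal tracial states $\tau$ on $M$. The map $j(y):=Jy^*J$ is an anti-automorphism of $M$, so $JzJ=z$. Averaging $\tau$ with $\tau\circ j$, we see that already the supports of the $j$-invariant normal tracial states form a directed family with supremum $z$.

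\begin{lemma}\label{lem:R}
The element $\CR(z\otimes z)$ commutes with $\nabla^{iu}\otimes1$ for all $u\in\R$.
\end{lemma}

\bp
For $a,c\in\NN_\vf$ we have
$$
(\CR_{\zeta,\zeta'}\Lambda(a),J\Lambda(c))=\int_G\big(\alpha_g(a)\zeta,J\alpha_g(c)J\zeta'\big)\,dg.
$$
Since $\N$ commutes with $J\N J$, the complex conjugate of the integrand is $(\alpha_g(a^*)\zeta',J\alpha_g(c^*)J\zeta)$. Taking $a,c\in\NN_\vf\cap\NN_\vf^*$ and passing to the closure, we obtain
$$
(J\CR_{\zeta,\zeta'}\xi,\xi')=(\CR_{\zeta',\zeta}S\xi,JS\xi')=(\CR_{\zeta',\zeta}\nabla^{-1/2}J\xi,\nabla^{1/2}\xi')\qquad(\xi,\xi'\in\Dom S).
$$
For $\nu\in M_*$ put $\bar\nu(y):=\overline{\nu(y^*)}$. The last identity shows that
\begin{equation}\label{eq:Rtranspose}
\nabla^{1/2}E_n\,(\iota\otimes\bar\nu)(\CR)\,\nabla^{-1/2}E_n=E_n\,J(\iota\otimes\nu)(\CR)J\,E_n
\end{equation}
for $\nu=\omega_{\zeta,\zeta'}$. Both sides are antilinear and norm continuous in $\nu$, so~\eqref{eq:Rtranspose} holds for all $\nu\in M_*$.

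Let $\tau$ be a $j$-invariant normal tracial state on $M$, with GNS-space $H_\tau$, cyclic vector $\xi_\tau$ and modular conjugation $J_\tau$. Denote by $\|\cdot\|_2$ the $L^2$-seminorms defined by $\tau$ and $\tau\otimes\tau$. Choose an orthonormal basis $(v_k)_k$ in $H_\tau$ and put $\nu_k:=(\cdot\,\xi_\tau,v_k)\in M_*$. Then $\bar\nu_k=(\cdot\,\xi_\tau,J_\tau v_k)$, and $(J_\tau v_k)_k$ is again an orthonormal basis. Hence
$$
\|Z\|_2^2=\sum_k\|(\iota\otimes\nu_k)(Z)\|_2^2=\sum_k\|(\iota\otimes\bar\nu_k)(Z)\|_2^2\qquad(Z\in M\bar\otimes M).
$$
By $j$-invariance, $\|JyJ\|_2=\|y\|_2$ for $y\in M$. Therefore~\eqref{eq:Rtranspose} implies that
\begin{equation}\label{eq:L2}
\|(\nabla^{1/2}E_n\otimes1)\CR(\nabla^{-1/2}E_n\otimes1)\|_2\le\|\CR\|_2=1.
\end{equation}

Let $\mu$ be the joint spectral measure of the unit vector $\CR(\xi_\tau\otimes\xi_\tau)$ with respect to the commuting operators of left and right multiplication by $\log\nabla\otimes1$. It is the probability measure on $\R^2$ such that
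$$
\mu(A\times B)=\|(1_A(\log\nabla)\otimes1)\CR(1_B(\log\nabla)\otimes1)\|_2^2.
$$
Since $\CR$ is unitary and $\tau$ is a trace, the two marginals of $\mu$ are equal. Put $d(s,t):=s-t$. Letting $n\to\infty$ in~\eqref{eq:L2}, we get $\int e^{d}\,d\mu\le1$.

We claim that $d=0$ $\mu$-almost everywhere. Let $f_n(s):=\max\{-n,\min\{s,n\}\}$ and $d_n(s,t):=f_n(s)-f_n(t)$. Equality of the marginals gives $\int d_n\,d\mu=0$. The positive and negative parts $d_n^\pm$ increase to $d^\pm$, so
$$
\int d^-\,d\mu=\int d^+\,d\mu\le\int e^d\,d\mu<\infty.
$$
Thus $d$ is integrable with integral zero, and $\int(e^d-1-d)\,d\mu\le0$. The integrand is strictly positive where $d\ne0$, and the claim follows.

We conclude that $\|[\nabla^{iu}\otimes1,\CR]\|_2^2=\int|e^{ius}-e^{iut}|^2\,d\mu(s,t)=0$. In other words, $\CR(z_\tau\otimes z_\tau)$ commutes with $\nabla^{iu}\otimes1$. It remains to let $z_\tau$ increase to $z$.
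\ep

The next lemma says that $z$ behaves like the averaging projection of a compact normal subgroup. Related results are Taylor's description of the finite part of $W^*(G)$~\cite{Tay} and Fima's theorem on quantum groups whose algebras are finite factors~\cite{Fi}. From the latter we borrow the idea of convolving traces.

\begin{lemma}\label{lem:z}
The operators $X(z\otimes1)$ and $Y(z\otimes1)$ commute with $1\otimes z$.
\end{lemma}

\bp
Since $X$ is unitary and satisfies~\eqref{eq:cov}, the formula $\delta(y):=X^*(1\otimes y)X$ defines a normal $*$-homomorphism $M\to M\bar\otimes M$. If $\tau$ is a normal tracial state on $M$, then so is $(\tau\otimes\tau)\circ\delta$, which therefore vanishes on $1-z$. Thus $\delta(1-z)(z_\tau\otimes z_\tau)=0$. Letting $z_\tau$ increase to $z$, we get $(1\otimes(1-z))X(z\otimes z)=0$. This means that
$$
X_{\zeta,\zeta'}z=0\quad\text{for all}\quad\zeta\in zH,\ \zeta'\in(1-z)H.
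$$
As $z$ commutes with $J$ and $\nabla$, the space $S(zH\cap\Dom S)$ is dense in $zH$. So~\eqref{eq:transpose} shows that $X_{\zeta',\zeta}z=0$ for the same $\zeta$ and $\zeta'$. This proves the lemma for $X$. The statement for $Y$ follows from $JzJ=z$.
\ep

\begin{proposition}\label{prop:trivial}
The operator $\nabla$ is the identity on $zH$.
\end{proposition}

\bp
We may assume that $z\ne0$. Let $A$ be a compact subset of $(0,1)$ or of $(1,\infty)$, and put $E:=1_A(\nabla)z$. We have to show that $E=0$. By Lemma~\ref{lem:R} the unitary $\CR$ commutes with $E\otimes z$. Since $X=Y\CR$, it follows that
$$
X(E\otimes z)X^*=Y(E\otimes z)Y^*.
$$
By Lemma~\ref{lem:z} the left hand side equals $(1\otimes z)X(E\otimes1)X^*(1\otimes z)$, and similarly for the right hand side. Hence, for a unit vector $\zeta\in zH$,
$$
(\iota\otimes\omega_\zeta)(X(E\otimes1)X^*)=(\iota\otimes\omega_\zeta)(Y(E\otimes1)Y^*).
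$$
Take a normal tracial state $\tau$ on $M$ and extend it to a normal trace on $\CL$. Lemma~\ref{lem:trace} gives $\tau(\nabla E)=\tau(\nabla^{-1}E)$. The function $s-s^{-1}$ has constant sign and is bounded away from zero on $A$, so $\tau(E)=0$. As $E\le z$ and $\tau$ is arbitrary, we get $E=0$.
\ep

\bp[Proof of Theorem~\ref{thm:regular}(ii)]
By part (i) it suffices to show that $p_2\precsim p_1$. We again use Lemma~\ref{lem:comparison}.

Let $\tau$ be a normal trace on $\CL$ with $\tau(p_1)<\infty$. Its restriction to $M$ is supported by $z$, so $\tau(\nabla E_n)=\tau(p_1)$ for all $n$ by Proposition~\ref{prop:trivial}. On the other hand, $X(E_n\otimes1)X^*$ increases to $p_2\otimes1$, so $\tau(\nabla E_n)\to\tau(p_2)$ by Lemma~\ref{lem:trace}. Hence $\tau(p_2)=\tau(p_1)$. This verifies condition (a), which is vacuous when $\tau(p_1)=\infty$.

For condition (b), fix a unit vector $\zeta$ and put $\Psi(x):=(\iota\otimes\omega_\zeta)(X^*(x\otimes1)X)$ for $x\in W^*(G)$. Only faithfulness needs a proof. If $\Psi(x^*x)=0$, then $xX_{\zeta,\zeta'}=0$ for all $\zeta'$ by~\eqref{eq:sums}. Since $S$ has dense range, \eqref{eq:transpose} then gives $J_GxJ_GX_{\zeta',\zeta}=0$ for all $\zeta'$. But
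$$
\sum_iX_{\zeta_i,\zeta}(X_{\zeta_i,\zeta})^*=(\iota\otimes\omega_\zeta)(XX^*)=p_2,
$$
so $x=0$.
\ep

\bigskip

\section{Dual \texorpdfstring{$2$}{2}-cocycles and quantization maps}\label{sec:cocycles}

Two dual cocycles are called cohomologous if $\Omega'=(u\otimes u)\Omega\Dhat(u)^*$ for a unitary $u\in W^*(G)$. The set of cohomology classes is denoted by $H^2(\hat G;\T)$.

\begin{theorem}\label{thm:cleft}
For any locally compact group $G$, every $G$-Galois object is cleft. The map $\Omega\mapsto(W^*(\hat G;\Omega),\Ad\rho)$ defines a bijection between $H^2(\hat G;\T)$ and the isomorphism classes of $G$-Galois objects.
\end{theorem}

\bp
The first statement follows from Theorem~\ref{thm:regular}(ii) and Lemma~\ref{lem:cleft}. For the second, recall that two dual cocycles are cohomologous if and only if they define isomorphic Galois objects. This is~\cite[Proposition~2.7]{BGNT3}, whose proof uses no countability assumptions.
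\ep

Assume for the moment that $G$ is second countable. Let $H^2_{\rm I}(G;\T)$ be the set of classes of Borel $2$-cocycles $\omega$ such that the twisted group von Neumann algebra $W^*(G;\omega)$ is a type I factor. Let $H^2_{\rm I}(\hat G;\T)$ be the set of classes of dual cocycles $\Omega$ such that $W^*(\hat G;\Omega)$ is a type I factor. By~\cite[Theorem~2.4]{BGNT3}, sending a Galois object of the form $(B(H_\pi),\Ad\pi)$ to the class of the cocycle of $\pi$ is a bijection from the isomorphism classes of such objects onto $H^2_{\rm I}(G;\T)$. This gives an embedding $H^2_{\rm I}(\hat G;\T)\to H^2_{\rm I}(G;\T)$. The question raised in~\cite{BGNT3} was whether it is onto.

\begin{corollary}\label{cor:typeI}
Let $G$ be a second countable locally compact group.
\begin{enumerate}
\item[(i)] The embedding $H^2_{\rm I}(\hat G;\T)\to H^2_{\rm I}(G;\T)$ is a bijection.
\item[(ii)] For every square-integrable irreducible projective representation $\pi$ of $G$, with cocycle $\omega$, there is a coisometry $\Op\colon L^2(G)\to\HS(H_\pi)$ intertwining $\lambda$ with $\Ad\pi$. If $W^*(G;\omega)$ is a type I factor, then $\Op$ can be chosen unitary.
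\end{enumerate}
\end{corollary}

\bp
Part (i) is immediate from Theorem~\ref{thm:cleft}. In (ii) the action $\Ad\pi$ on $B(H_\pi)$ is ergodic and integrable, with GNS-map $T\mapsto TD^{1/2}\in\HS(H_\pi)$, where the Duflo--Moore operator $D$ satisfies $\pi(g)D\pi(g)^*=\Delta(g)D$, see~\cite[Section~2.1]{BGNT3}. So the standard implementation is $\Ad\pi$ on $\HS(H_\pi)$, and Theorem~\ref{thm:regular} applies.
\ep

We also obtain the following extension of the characterization of full multiplicity actions of compact groups~\cite{La,Wa}. It applies to all groups with a basis of conjugation invariant neighbourhoods of the identity.

\begin{corollary}
Assume that $W^*(G)$ is finite. Then an ergodic integrable action of $G$ defines a Galois object if and only if its standard implementation is equivalent to the regular representation. In this case the weight $\vf$ is a trace.
\end{corollary}

\bp
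For a Galois object we have $p_1\sim p_2$, so $M$ is finite and $\nabla=1$ by Proposition~\ref{prop:trivial}. Conversely, assume that $p_1\sim p_2$. Then $\CL$ is finite. By Lemma~\ref{lem:trace}, for every finite normal trace $\tau$ on $\CL$ and every unit vector $\zeta$ we have
$$
\tau\big((\iota\otimes\omega_\zeta)(XX^*+YY^*)\big)\ge2\tau(p_1)=2\tau(p_2).
$$
Since $XX^*$ and $YY^*$ are dominated by $p_2\otimes1$, this forces $XX^*=p_2\otimes1$.
\ep

\bigskip

\section{Abelian extensions and bicrossed products}\label{sec:ext}

We now adopt the setting of~\cite{BGNT4}. Let $Q$ and $V$ be second countable locally compact groups, with $V$ abelian, and let $0\to V\to G\to Q\to1$ be an extension. We realize $G$ as $Q\times V$ with the product
$$
(q_1,v_1)(q_2,v_2)=(q_1q_2,v_1+q_1v_2+\beta(q_1,q_2)),
$$
where $\beta$ is a Borel $2$-cocycle with $\beta(e,q)=\beta(q,e)=0$. The pairing of $\hat V$ with $V$ is written $e^{i\langle\xi,v\rangle}$, and the dual action of $Q$ is written $q^\flat\xi$. We identify $W^*(V)$ with $L^\infty(\hat V)$ by $\lambda_v=e^{-i\langle\cdot,v\rangle}$. The algebra $W^*(G)$ is the twisted crossed product of $L^\infty(\hat V)$ by $Q$, with implementing unitaries $u_q:=\lambda_{(q,0)}$:
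\begin{equation}\label{eq:crossed}
u_q^*fu_q=f(q^\flat\,\cdot\,),\qquad u_{q_1}u_{q_2}=\lambda_{\beta(q_1,q_2)}u_{q_1q_2}.
\end{equation}

We write the elements of $Q\ltimes\hat V$ as $x=(q_x,\xi_x)$, so that $\xi_{xy}=\xi_x+q_x^\flat\xi_y$, and put
$$
\psi(x_1,x_2,x_3):=e^{i\langle\xi_{x_1^{-1}},\,\beta(q_{x_2},q_{x_3})\rangle}.
$$
A closed subgroup $\Gamma\subset Q\ltimes\hat V$ is called \emph{compatible} with $\beta$ if there is a Borel map $b\colon\Gamma\times\Gamma\to\T$ such that on $\Gamma^3$ the function $\psi$ equals
$$
\partial b(x_1,x_2,x_3):=\frac{b(x_2,x_3)\,b(x_1,x_2x_3)}{b(x_1,x_2)\,b(x_1x_2,x_3)}.
$$
For the graph $Q_\eta\cong Q$ of a continuous $1$-cocycle $\eta\colon Q\to\hat V$ this is the compatibility condition of~\cite{BGNT4}. In that case we normalize $b$ so that $b(e,q)=b(q,e)=1$ and get a $2$-cocycle on $G$,
$$
\omega\big((q_1,v_1),(q_2,v_2)\big):=e^{i\langle\eta(q_1),q_1v_2\rangle}\,b(q_1,q_2).
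$$

\begin{theorem}\label{thm:criterion}
Let $\eta\colon Q\to\hat V$ be any continuous $1$-cocycle whose graph is compatible with $\beta$, and let $b$ and $\omega$ be as above. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] there is a dual unitary $2$-cocycle $\Omega$ on $G$ whose Galois object is $(B(H_\pi),\Ad\pi)$ for a projective representation $\pi$ with cocycle $\omega$;
\item[(ii)] some point $\xi_0\in\hat V$ has an orbit of full measure under the affine action $q\cdot\xi:=q^\flat\xi+\eta(q)$, and $W^*(Q_0;b_0)$ is a type I factor, where $Q_0$ is the stabilizer of $\xi_0$ and
$$
b_0(s,t):=b(s,t)\,e^{-i\langle\xi_0,\beta(s,t)\rangle}\qquad(s,t\in Q_0).
$$
\end{enumerate}
\end{theorem}

Essential bijectivity of $\eta$ is the case where $\xi_0=0$ and $Q_0$ is trivial.

\bp
By Corollary~\ref{cor:typeI}, condition (i) holds if and only if $W^*(G;\omega)$ is a type I factor. The regular $\omega$-representation $\lambda^\omega$ coincides with $\lambda$ on $V$, and the unitaries $u^\omega_q:=\lambda^\omega_{(q,0)}$ satisfy
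\begin{equation}\label{eq:affine}
(u^\omega_q)^*fu^\omega_q=f(q\cdot\,),\qquad u^\omega_{q_1}u^\omega_{q_2}=b(q_1,q_2)\lambda_{\beta(q_1,q_2)}u^\omega_{q_1q_2}.
\end{equation}

Assume that $W^*(G;\omega)$ is a type I factor. Its standard space $L^2(G)$ is then of the form $H_\pi\otimes\bar H_\pi$ as a bimodule. Hence the joint spectral measure class of the left and right actions of $L^\infty(\hat V)$ is the Haar class on $\hat V\times\hat V$. On the other hand, both actions preserve the decomposition of $L^2(G)$ over $Q=G/V$. By~\eqref{eq:affine}, on the fiber over $q$ their joint spectrum is $\{(q\cdot\xi,\xi)\mid\xi\in\hat V\}$. So the orbit equivalence relation, which is $\sigma$-compact, has full measure in $\hat V\times\hat V$. By Fubini's theorem there is an orbit of full measure.

Assume now only that the orbit of $\xi_0$ has full measure. By Mackey's theorem~\cite[Section~8]{Ma} and~\eqref{eq:affine}, induction defines an equivalence between the category of $b_0$-representations of $Q_0$ and the category of $\omega$-representations of $G$ whose restrictions to $V$ are concentrated on this orbit. By induction in stages, the regular $b_0$-representation corresponds to the $\omega$-representation $\Ind_V^G e^{-i\langle\xi_0,\cdot\rangle}$. Furthermore, $\lambda^\omega\cong\int^\oplus_{\hat V}\Ind_V^Ge^{-i\langle\xi,\cdot\rangle}\,d\xi$ is a multiple of this representation. Therefore $W^*(G;\omega)$ is a type I factor if and only if $W^*(Q_0;b_0)$ is.
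\ep

\begin{example}
Let $\kk$ be a local field and $G_n:=\GL_n(\kk)\ltimes\kk^n$. Every class in $H^2(G_n;\T)$ is inflated from $\GL_n(\kk)$. Indeed, its commutator bicharacter on $\kk^n$ is continuous and invariant under scalar matrices, hence trivial. So the class is trivial on $\kk^n$ and is given by a pair $(\eta,b)$ as above. The cocycle $\eta$ is a coboundary, because the center of $\GL_n(\kk)$ contains an element $t$ with $t-1$ invertible. We may thus take $\eta=0$. Any $\xi_0\ne0$ then has an orbit of full measure and stabilizer isomorphic to $G_{n-1}$. By induction on $n$, every class in $H^2(G_n;\T)$ lies in $H^2_{\rm I}(G_n;\T)$, and so
$$
H^2_{\rm I}(\hat G_n;\T)\cong H^2(\GL_n(\kk);\T).
$$
For the trivial class an explicit dual cocycle is constructed in~\cite{BGNT5}.
\end{example}

We turn to explicit formulas. Let $\Gamma\subset Q\ltimes\hat V$ be a closed subgroup such that the map $\Gamma\to\hat V$, $x\mapsto\xi_x$, is a measure class isomorphism. Equivalently, $(Q,\Gamma)$ is a matched pair in $Q\ltimes\hat V$. For every $q\in Q$ and almost all $x\in\Gamma$ we can then write
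$$
qx=(q\rhd x)(q\lhd x)\quad\text{with}\quad q\rhd x\in\Gamma,\ \ q\lhd x\in Q,
$$
and we have $\xi_{q\rhd x}=q^\flat\xi_x$.

Let us recall the cocycle bicrossed product construction of Vaes and Vainerman~\cite{VV}, see also~\cite[Section~2]{VV2}. It takes as input measurable functions $\CU\colon Q\times Q\times\Gamma\to\T$ and $\CV\colon Q\times\Gamma\times\Gamma\to\T$ that satisfy almost everywhere
\begin{align}
\CU(q_1,q_2,q_3\rhd x)\,\CU(q_1q_2,q_3,x)&=\CU(q_2,q_3,x)\,\CU(q_1,q_2q_3,x),\label{eq:c1}\\
\CV(q\lhd x,y,w)\,\CV(q,x,yw)&=\CV(q,x,y)\,\CV(q,xy,w),\label{eq:c2}\\
\CV(q_1q_2,x,y)\,\bar\CU(q_1,q_2,xy)&=\bar\CU(q_1,q_2,x)\,\bar\CU(q_1\lhd(q_2\rhd x),q_2\lhd x,y)\notag\\
&\qquad\CV(q_1,q_2\rhd x,(q_2\lhd x)\rhd y)\,\CV(q_2,x,y).\label{eq:c3}
\end{align}
Its algebra is the twisted crossed product of $L^\infty(\Gamma)$ by $Q$, with
\begin{equation}\label{eq:bi1}
u_q^*fu_q=f(q\rhd\cdot\,),\qquad u_{q_1}u_{q_2}=u_{q_1q_2}\,\bar\CU(q_1,q_2,\cdot\,),
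\end{equation}
and its coproduct is
\begin{equation}\label{eq:bi2}
\delta(f)(x,y)=f(xy),\qquad\delta(u_q)=(u_q\otimes1)\,Z_q\,\CV(q,\cdot,\cdot),
\end{equation}
where $Z_q$ is the function $x\mapsto u_{q\lhd x}$, with $x$ in the first leg. In the conventions of~\cite{VV}, with $G_1=Q$ and $G_2=\Gamma^{\rm op}$, this is the opposite coproduct. Up to isomorphism, passing to the opposite coproduct has the same effect as conjugating $\CU$ and $\CV$.

We identify $L^\infty(\Gamma)$ with $L^\infty(\hat V)\subset W^*(G)$ by means of $x\mapsto\xi_x$. Given a Borel map $b\colon\Gamma\times\Gamma\to\T$, define unitaries $C\in L^\infty(\Gamma)\bar\otimes L^\infty(\Gamma)$ and $T\in L^\infty(\Gamma)\bar\otimes W^*(G)$ by
$$
C(x,y):=\overline{b(y^{-1},x^{-1})},\qquad T(x):=u_{q_x^{-1}}.
$$

\begin{theorem}\label{thm:bicrossed}
Let $\Gamma$ be any closed subgroup of $Q\ltimes\hat V$ matched with $Q$. The unitary $\Omega:=CT$ is a dual $2$-cocycle on $G$ if and only if $\partial b=\psi$ almost everywhere on $\Gamma^3$. In this case $\hat G_\Omega$ is the cocycle bicrossed product defined by the matched pair $(Q,\Gamma)$ and the cocycles
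\begin{align*}
\CU(q_1,q_2,x)&=e^{i\langle(q_1q_2)^\flat\xi_x,\,\beta(q_1,q_2)\rangle},\\
\CV(q,x,y)&=C(x',y')\,\overline{C(x,y)}\,e^{i\langle\xi_{y'},\,\beta(q',q_x^{-1})-\beta(q_{x'}^{-1},q)\rangle},
\end{align*}
where $x':=q\rhd x$, $q':=q\lhd x$ and $y':=q'\rhd y$.
\end{theorem}

The proof is given in Appendix~\ref{ap:B}.

\smallskip

For $\Gamma=Q_\eta$, with $\eta$ essentially bijective, $\Omega$ is the dual cocycle of~\cite[Theorem~3.1]{BGNT4}, from which our formula is adapted, and we recover~\cite[Corollary~3.4]{BGNT4}. At the other extreme, $\Gamma=\hat V$ gives the dual cocycles supported on $V$. For finite groups the twist equivalence in the theorem is in line with the description of abelian extensions as group-theoretical Hopf algebras by Schauenburg~\cite{Sch} and Natale~\cite{Na}.

\begin{example}
The projection $\Gamma\to Q$ need not be injective or have closed range. Let $Q=\T^2$ act on $\hat V=\R\times\C^2$ by rotating the two complex coordinates, and let $\beta=0$. For irrational $\theta$, the subgroup
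$$
\Gamma:=\big\{\big((e^{it},e^{i\theta t}),(t,w)\big)\mid t\in\R,\ w\in\C^2\big\}
$$
is closed, matched with $Q$ and isomorphic to the Mautner group. The theorem applies to every $b\in Z^2(\Gamma;\T)$, although the compact group $Q$ has no essentially bijective $1$-cocycles with values in $\hat V$.
\end{example}

\bigskip

\appendix

\section{Proof of Lemma~\ref{lem:comparison}}\label{ap:A}

Both assumptions are preserved when we cut by a central projection. By the comparison theorem we may therefore assume that $p'\precsim p$, and then that $p'\le p$. By (b), $p$ and $p'$ have the same central support, which we may take to be $1$. Cutting once more, we may assume that $p'$ is either finite or properly infinite.

Assume that $p'$ is finite. Extend the finite normal traces on $p'\CL p'$ to normal traces on $\CL$. The supports of these extensions have supremum $1$. By (a) each of them vanishes on $p-p'$, so $p=p'$.

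Assume that $p'$ is properly infinite. By a maximality argument it suffices to find a nonzero central projection $c$ such that $cp\sim cp'$. Let $r$ be the support of a normal state on $p'\CL p'$. Then $p'$ dominates an infinite orthogonal family of projections equivalent to $r$. Enlarge it to a maximal such family $(r_i)_{i\in I}$. By maximality and the comparison theorem, there is a central projection $c$ such that $cr\ne0$ and $c(p'-\sum_ir_i)\precsim cr$. Since $I$ is infinite, the remainder can be absorbed, so $cp'$ is an orthogonal sum of $|I|$ projections equivalent to $cr$. Apply the same argument to $cp$, starting with this family. After decreasing $c$ and changing notation we get
$$
cp'=\sum_{i\in I}r_i,\qquad cp=\sum_{k\in K}s_k,\qquad r_i\sim s_k\sim cr\ne0,\qquad|K|\ge|I|.
$$
Each $r_i$ is the support of a normal state $\nu_i$. For every $k$, the element $\Psi(s_k)\in cp'\CL p'$ is positive and nonzero, so $\nu_i(\Psi(s_k))>0$ for some $i$. For fixed $i$ this happens for at most countably many $k$, since $\sum_k\nu_i(\Psi(s_k))\le\nu_i(\Psi(p))$. Hence $|K|=|I|$ and $cp\sim cp'$.\qed

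\bigskip

\section{Proof of Theorem~\ref{thm:bicrossed}}\label{ap:B}

Put $\Dhat_\Omega:=\Omega\Dhat(\cdot)\Omega^*$. For $f\in L^\infty(\hat V)$ we have $\Dhat(f)(\xi_1,\xi_2)=f(\xi_1+\xi_2)$. Since $u_{q^{-1}}fu_{q^{-1}}^*=f(q^\flat\,\cdot\,)$, it follows that
\begin{equation}\label{eq:onf}
\Dhat_\Omega(f)(x,y)=f(\xi_x+q_x^\flat\xi_y)=f(\xi_{xy}).
\end{equation}
Thus $\Dhat_\Omega$ restricts to the usual coproduct on $L^\infty(\Gamma)$.

We denote the variables in the three legs by $x,y,w\in\Gamma$. Let $T'\in L^\infty(\Gamma\times\Gamma)\bar\otimes W^*(G)$ be the function $(x,y)\mapsto u_{q_{xy}^{-1}}$. By~\eqref{eq:onf},
$$
\Omega_{12}(\Dhat\otimes\iota)(\Omega)=(\Dhat_\Omega\otimes\iota)(\Omega)\,\Omega_{12}=C(xy,w)\,C(x,y)\,T'\,T_{12}.
$$
Since $(\iota\otimes\Dhat)(T)=T_{13}T_{12}$, we also have
$$
\Omega_{23}(\iota\otimes\Dhat)(\Omega)=(\iota\otimes\Dhat_\Omega)(C)\,\Omega_{23}\,T_{13}T_{12}=C(x,yw)\,C(y,w)\,T_{23}T_{13}T_{12}.
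$$
By~\eqref{eq:crossed},
$$
T_{23}T_{13}=e^{-i\langle\xi_w,\,\beta(q_y^{-1},q_x^{-1})\rangle}\,T'=\overline{\psi(w^{-1},y^{-1},x^{-1})}\,T'.
$$
So the cocycle identity for $\Omega$ is equivalent to
$$
\psi(w^{-1},y^{-1},x^{-1})=\frac{C(x,yw)\,C(y,w)}{C(xy,w)\,C(x,y)}\quad\text{almost everywhere}.
$$
The right hand side is $\partial b(w^{-1},y^{-1},x^{-1})$, which proves the first statement.

For the second statement, note that relations~\eqref{eq:crossed} are exactly~\eqref{eq:bi1} for the given $\CU$. Let us compute $\Dhat_\Omega(u_q)$. We have
$$
T(u_q\otimes u_q)T^*=(u_q\otimes1)\,\big[x\mapsto u_{q_{x'}^{-1}}\,u_q\,(u_{q_x^{-1}})^*\big].
$$
The identity $qx=x'q'$ implies that $q_{x'}^{-1}q=q'q_x^{-1}$. Applying~\eqref{eq:crossed} to both products, we get
$$
u_{q_{x'}^{-1}}\,u_q\,(u_{q_x^{-1}})^*=\lambda_{\beta(q_{x'}^{-1},q)-\beta(q',q_x^{-1})}\,u_{q'}
=u_{q'}\,\big[y\mapsto e^{i\langle\xi_{y'},\,\beta(q',q_x^{-1})-\beta(q_{x'}^{-1},q)\rangle}\big].
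$$
Moreover, $C(u_q\otimes1)Z_q=(u_q\otimes1)Z_q\,[(x,y)\mapsto C(x',y')]$. Altogether,
$$
\Dhat_\Omega(u_q)=(u_q\otimes1)\,Z_q\,\CV(q,\cdot,\cdot).
$$
Together with~\eqref{eq:onf} this shows that $\Dhat_\Omega$ is given by~\eqref{eq:bi2}.

It remains to check the cocycle conditions. Expanding $(u_{q_1}u_{q_2})u_{q_3}=u_{q_1}(u_{q_2}u_{q_3})$ by means of~\eqref{eq:bi1} gives~\eqref{eq:c1}. Since $\Omega$ is a cocycle, $\Dhat_\Omega$ is coassociative. Evaluating coassociativity on $u_q$ and using $(q\lhd x)\lhd y=q\lhd xy$ gives~\eqref{eq:c2}. Finally, expanding $\Dhat_\Omega(u_{q_1}u_{q_2})=\Dhat_\Omega(u_{q_1})\Dhat_\Omega(u_{q_2})$ and using $q_1q_2\lhd x=(q_1\lhd(q_2\rhd x))(q_2\lhd x)$ gives~\eqref{eq:c3}.\qed

\bigskip

\end{document}
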